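\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\div}{\operatorname{div}}
\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title{Time regularity for a homogeneous doubly nonlinear PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}\noindent
This paper concerns viscosity solutions of
$$|\partial_t u|^{p-2}\partial_t u-\div(|\nabla u|^{p-2}\nabla u)=0.$$
For every $1<p<\infty$ we show that they are Lipschitz continuous in space and time and have a H\"older continuous gradient. In the singular range we prove that $\partial_tu$ is also H\"older continuous if $3/2<p<2$ in the plane, if $8/5\le p<2$ in three dimensions, and if $7/4\le p<2$ in any dimension.
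\end{abstract}

\section{Introduction}
The subject of this paper is the interior regularity of solutions of
\begin{equation}\label{eq}
|\partial_t u|^{p-2}\partial_t u-\Delta_pu=0,\qquad 1<p<\infty,
\end{equation}
where $\Delta_pu=\div(|\nabla u|^{p-2}\nabla u)$. This flow leads to extremals of the Poincar\'e inequality in $W^{1,p}_0$, see \cite{HL16}. For $p\ge2$, Hynd and Lindgren \cite[Theorem 1]{HL} proved that viscosity solutions are Lipschitz in space and H\"older continuous of order $(p-1)/p$ in time. They expected the gradient to be continuous, and left open whether the exponent in time can be raised.

\subsection{Main results}
We write $p'=p/(p-1)$ and $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^{p'},t_0]$. Our first result gives the exponent one in time, for the whole range of $p$.

\begin{thm}\label{thm1}
Let $1<p<\infty$, let $\Omega\subset\R^n$ be open and $I$ an open interval. Let $u$ be a viscosity solution of \eqref{eq} in $\Omega\times I$ and let $Q_{2R}(x_0,t_0)\Subset\Omega\times I$. For $(x,t),(y,s)\in Q_R(x_0,t_0)$ put
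$$\mathsf d=\frac{|x-y|}{R}+\frac{|t-s|}{R^{p'}},\qquad \omega=\osc_{Q_{2R}(x_0,t_0)}u.$$
Then, with $C$ and $\alpha>0$ depending only on $n$ and $p$,
$$|u(x,t)-u(y,s)|\le C\omega\,\mathsf d,\qquad |\nabla u(x,t)-\nabla u(y,s)|\le \frac{C\omega}{R}\,\mathsf d^{\alpha}.$$
\end{thm}

Our second and principal result is that, in part of the singular range, solutions are $C^{1,\alpha}$ jointly in space and time.

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that $p<2$ and that one of the following holds:
\begin{equation}\label{range}
n\le2,\ p>\tfrac32;\qquad n=3,\ p\ge\tfrac85;\qquad n\le7,\ p\ge\tfrac53;\qquad p\ge\tfrac74.
\end{equation}
Then $\partial_tu$ exists everywhere and, with $C$ and $\alpha>0$ depending only on $n$ and $p$,
$$|\partial_t u(x,t)-\partial_t u(y,s)|\le \frac{C\omega}{R^{p'}}\,\mathsf d^{\alpha}.$$
\end{thm}

Nothing is assumed about the sign of $\partial_tu$ or about the critical points of $u$. We do not settle whether $\partial_tu$ is continuous for the remaining pairs $(n,p)$. The value $3/2$ is a natural limit of the method: for the solution $u=t+|x_1|^{p'}/p'$, the coefficient $|\nabla u|^{p-2}$ of the linearized equation is locally integrable exactly when $p>3/2$. The further restrictions for $n\ge3$ enter only through Lemma \ref{carleman}.

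\subsection{Known results}
More is known when the time derivative appears linearly. For $\partial_tu=\Delta_pu$, the classical gradient estimates are presented in \cite{DiB}. Boundedness of $\partial_tu$ was proved for $p>2$ by Lee, Lian, Yun and Zhang \cite{LLYZ}, and for all $p>1$ by Kim and Kim \cite{KK}. H\"older continuity of $\partial_tu$ for that equation is studied in \cite{Hol}. For Trudinger's equation, which has the same homogeneity as \eqref{eq}, see \cite{BDGLS}.

The work closest to Theorem \ref{thm1} is \cite{KK}. From it we take the strategy of comparing time increments of lengths $h$ and $h/2$ through high $L^m$ norms; see also \cite{CK}. The energy estimate in \cite{KK} uses the linearity in $\partial_tu$, and we need a different one.

Several ideas behind Theorem \ref{thm2} are borrowed as well. Damascelli and Sciunzi \cite{DS} used a nonvanishing source to control negative powers of $|\nabla u|$ and to study the linearized $p$-Laplacian. Estimates with power weights obtained from spherical harmonics go back to Cordes \cite{Cor}. The field $|\nabla u|^{\sqrt{p-1}-1}\nabla u$ was used in the plane by Bojarski and Iwaniec \cite{BI}. We also use Moser's iteration and logarithmic estimate \cite{Mos}, and DiBenedetto's intrinsic scaling \cite{DiB}.

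\subsection{The idea of the proof}
Suppose that all difference quotients of $u$ in time with step $h$ are at most $k$. Let $Z$ be the distance between $u-kt$ and its monotone envelope in time. Since $s^{p-1}$ is strictly concave or strictly convex, $Z$ satisfies a parabolic inequality with an additional good term $(\partial_tZ)^2$. Moreover, every time is within $h$ of a zero of $Z$. Together these facts force $Z$ to be much smaller than $h$. Hence the quotients with step $h/2$ barely exceed $k$, and Theorem \ref{thm1} follows by iteration.

For $p<2$, the function $\partial_tu$ solves an equation of porous medium type with the unbounded coefficient $|\nabla u|^{p-2}$. At very small scales we control this coefficient by using that $\Delta_pu\neq0$ where $\partial_tu\neq0$. At larger scales $u$ may be almost $p$-harmonic. There we use a three-ball inequality, which prevents $\nabla u$ from vanishing to order two. This works at a positive proportion of all scales, which is enough for H\"older continuity.

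\subsection{Plan of the paper}
Section \ref{s2} contains definitions and a smooth approximation. Time averages are estimated in Section \ref{s3}, and this gives the Lipschitz bound in Section \ref{s4}. Sections \ref{s5} and \ref{s6} deal with the three-ball inequality and the resulting weighted inequalities. In Section \ref{s7} we reduce the oscillation of $\partial_tu$. Both theorems are proved in Section \ref{s8}, and Section \ref{s9} has an application to large times.

\section{Notation and prerequisites}\label{s2}
We write $Q_r=Q_r(0,0)$. Constants $c,C>0$ depend only on $n$, $p$ and the constants in the hypotheses at hand. They never depend on the parameters $\kappa,\e,\delta$ introduced below.

We use the usual notion of solution for singular equations, cf.\ \cite{OS}. For $p\ge2$ it includes all viscosity solutions in the sense of \cite{HL}.

\begin{de}
A continuous function $u$ is a \emph{subsolution} of \eqref{eq} if the following holds whenever $\varphi\in C^{2,1}_{x,t}$ touches $u$ from above at $(x_0,t_0)$. If $\nabla\varphi(x_0,t_0)\ne0$, then $|\partial_t\varphi|^{p-2}\partial_t\varphi\le\Delta_p\varphi$ there. If $\varphi=g(t)+L|x-x_0|^m$ with $L\geq0$ and $m>\max(2,p')$, then $g'(t_0)\le0$. We call $u$ a \emph{viscosity solution} if $u$ and $-u$ are subsolutions.
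\end{de}

For $\e,\delta>0$ let
$$|\xi|_\delta=(|\xi|^2+\delta^2)^{1/2},\qquad a_\delta(\xi)=|\xi|_\delta^{p-2}\xi,\qquad \phi_\e(s)=|s|_\e^{p-2}s.$$
We recall that
\begin{equation}\label{mono}
\begin{split}
(a_\delta(\xi+\zeta)-a_\delta(\xi))\cdot\zeta&\ge c(|\xi|_\delta+|\zeta|)^{p-2}|\zeta|^2,\\
|a_\delta(\xi+\zeta)-a_\delta(\xi)|&\le C(|\xi|_\delta+|\zeta|)^{p-2}|\zeta|.
\end{split}
\end{equation}
Our estimates are proved for smooth solutions of
\begin{equation}\label{reg}
\partial_tu=\kappa v,\qquad \div a_\delta(\nabla u)=\kappa\,\phi_\e(v),
\end{equation}
where $\kappa>0$. Differentiation in time gives
\begin{equation}\label{lin}
\partial_t\phi_\e(v)=\div(A\nabla v),\qquad A=Da_\delta(\nabla u).
\end{equation}
The matrix $A$ is symmetric, with eigenvalues comparable to $|\nabla u|_\delta^{p-2}$. Given $r,\lambda,\mu>0$, put $T=r^2(\lambda/\mu)^{2-p}$. Then
\begin{equation}\label{scale}
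\frac{u(x_0+rx,t_0+Tt)}{\lambda r},\qquad \frac{v(x_0+rx,t_0+Tt)}{\mu}
\end{equation}
solve \eqref{reg} with the parameters $\kappa r(\mu/\lambda)^{p-1}$, $\e/\mu$ and $\delta/\lambda$.

We need the elliptic gradient estimate \cite{DiB83,Tol}. There is $\beta=\beta(n,p)>0$ such that, if $|\div a_\delta(\nabla w)|\le F$ in $B_{2r}$ for a constant $F$, then
\begin{equation}\label{ell}
\sup_{B_r}|\nabla w|+r^\beta[\nabla w]_{C^\beta(B_r)}\le C\Big(\frac1r\osc_{B_{2r}}w+\delta+(Fr)^{\frac1{p-1}}\Big).
\end{equation}
By the local maximum estimate for $w$ and Poincar\'e's inequality, the first term on the right may be replaced by the mean of $|\nabla w|$ over $B_{2r}$.

\begin{prop}\label{approx}
Let $u$ be a viscosity solution in $\Omega\times I$ and let $D=B\times(t_1,t_2)\Subset\Omega\times I$, with $B$ a ball. Then $u$ is the uniform limit in $D$ of smooth solutions $u_j$ of \eqref{reg} with $\kappa=1$ and $\e=\delta=1/j$.
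\end{prop}
\begin{proof}
\noindent{\bf Step 1: Existence.} Take a smooth $g$ with $|g-u|<1/j$ on $\overline D$. After adding $\tau h(x)\sin((t-t_1)/\tau)$, with a suitable smooth $h$ and small $\tau$, we may assume that $g$ satisfies \eqref{reg} at $t=t_1$. By the inverse function theorem and linear Schauder theory, the problem with data $g$ on the parabolic boundary has a $C^{2+\alpha,1+\alpha/2}$ solution for a short time. It is smooth in the interior.

As long as it exists, the maximum principle and \eqref{lin} give $|u_j|\le\sup|g|$ and $|\partial_tu_j|\le\sup|\partial_tg|$. The global version of \eqref{ell} in \cite{Lie} and interpolation then bound $\nabla u_j$ in a H\"older space. Thus \eqref{lin} is a uniformly parabolic equation in divergence form for $\phi_\e(\partial_tu_j)$, and $\partial_tu_j$ has a H\"older bound up to the boundary \cite[Chapter III]{LSU}. Elliptic Schauder estimates on time slices and interpolation give a H\"older bound for $D^2u_j$. These bounds depend on $j$ but not on the time of existence, so $u_j$ extends up to $t_2$.

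\medskip\noindent{\bf Step 2: Convergence.} By symmetry it suffices to exclude that $\max_{\overline D}(u-u_j)\ge c_*>0$ along a subsequence. Take $D\Subset D'\Subset\Omega\times I$, $m>\max(2,p')$ and $\gamma=c_*/(2(t_2-t_1))$. Maximize
$$u(x,t)-u_j(y,s)-L|x-y|^m-L(t-s)^2-\gamma(s-t_1)$$
over $\overline{D'}\times\overline D$. For a fixed large $L$ and all large $j$, the point $(x,t)$ lies in $D'$ and $(y,s)$ is not on the parabolic boundary of $D$. Put $z=x-y$, $\tau=2L(t-s)$ and $X=D^2u_j(y,s)$. Then $\xi:=\nabla u_j(y,s)=Lm|z|^{m-2}z$, and
\begin{equation}\label{dbl}
X\ge-CL|z|^{m-2}I,\qquad \tr(Da_\delta(\xi)X)\le\phi_\e(\tau-\gamma).
\end{equation}
We may assume that $z\to z_*$ and $\tau\to\tau_*$ as $j\to\infty$.

If $z_*\ne0$, then $X$ stays bounded by \eqref{dbl}. Testing $u$ with $u_j(\cdot-z,s)+L(\cdot-s)^2$ gives $\phi_0(\tau)\le\tr(Da_0(\xi)X)$. In the limit $\phi_0(\tau_*)\le\phi_0(\tau_*-\gamma)$, which is false. If $z_*=0$, testing $u$ with $L|\cdot-y|^m+L(\cdot-s)^2$ gives $\tau_*\le0$. On the other hand $|\xi|_\delta^{p-2}|z|^{m-2}\to0$, so \eqref{dbl} gives $\tau_*\ge\gamma$. This is again a contradiction.
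\end{proof}

\section{Estimates for time averages}\label{s3}
In this section $p\ne2$. We begin with an elementary inequality.

\begin{lem}\label{conv}
There are $\e_0,c_0\in(0,1)$ and $k_0\in[1/2,1)$, with $k_0=1/2$ if $p<2$, such that
$$\operatorname{sgn}(p-2)\big(\phi_\e(s)-\phi_\e(k)-\phi_\e'(k)(s-k)\big)\ge c_0(s-k)^2$$
whenever $\e\le\e_0$, $|s|\le1$ and $k_0\le k\le1$.
\end{lem}
\begin{proof}
As $\e\to0$, $\phi_\e\to\phi_0$ uniformly on $[-1,1]$ and in $C^2([1/4,1])$. It is therefore enough to treat $\e=0$. For $s\ge0$ the claim follows from the strict convexity or concavity of $s^{p-1}$. For $s=-k\tau$, the bracket equals $k^{p-1}h(\tau)$, where $h(\tau)=(p-1)(1+\tau)-1-\tau^{p-1}$. If $p<2$, then $h$ is convex and negative at $0$ and $2$. If $p>2$, then $h$ is concave and positive at $0$ and $1$, hence on $[0,1/k_0]$ for some $k_0<1$.
\end{proof}

A smooth solution of \eqref{reg} in $Q_1$ is called \emph{admissible} if $|v|\le1$, $|\nabla u|_\delta\le1$, $\e\le\e_0$ and the following holds. If $p>2$, we require $\kappa\ge1/C_0$, and we put $\sigma=0$, $q=2$. If $p<2$, we require constants $q>1$, $\sigma\in(0,1)$ and a function $G\ge0$ such that, at each time,
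\begin{equation}\label{adm}
(|\nabla u|_\delta+\kappa y)^{p-2}\le C_0(G+y^{-\sigma}),\qquad \int G^q\zeta^2\,dx\le C_0\int|\nabla\zeta|^2dx
\end{equation}
for all $y>0$ and all Lipschitz $\zeta$ with compact support in $B_1$. If $\kappa$ is bounded from below, \eqref{adm} holds with $G=0$ and $\sigma=2-p$. Only this case is needed for Theorem \ref{thm1}.

For the rest of the section $u$ is admissible, and $\|\cdot\|_m$ is the norm of $L^m(Q_1)$ with normalized measure.

\begin{lem}\label{energy}
Let $1/2\le\rho<\rho+d\le1$ and let $0\le Z\le1$ be Lipschitz in $Q_{\rho+d}$. Put $(w_1,w_2)=(u+\kappa Z,u)$ if $p<2$, and $(w_1,w_2)=(u,u-\kappa Z)$ if $p>2$. Assume that $|\nabla w_i|_\delta\le1$ and that $J=(a_\delta(\nabla w_1)-a_\delta(\nabla w_2))/\kappa$ satisfies
\begin{equation}\label{Zeq}
c_1\partial_tZ+c_0(\partial_tZ)^2\le\div J+E\quad\text{weakly in }\{Z>0\},
\end{equation}
with constants $0\le c_1,E\le C$. Let $0\le\eta\le1$ be one on $Q_\rho$, vanish near the parabolic boundary of $Q_{\rho+d}$ and satisfy $|\nabla_{x,t}\eta|\le C/d$. Put $L=2q'$ and $Y=\eta^LZ$, extended by zero. Then for $m\ge4$
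\begin{equation}\label{Yt}
\iint|\partial_tY^{m/2}|^2\le(m/d)^C\iint\big(Y^{m-1-\sigma}+EY^{m-2}\big).
\end{equation}
Moreover, if $\|Y\|_m\le y_0$ with $0<y_0\le1$, then
\begin{equation}\label{Ysup}
\sup Y\le C(dy_0)^{-C/m}y_0.
\end{equation}
The constants do not depend on $m$.
\end{lem}
\begin{proof}
\noindent{\bf Step 1: Testing.} We test \eqref{Zeq} with $\eta^{Lm}Z^{m-2}$ and drop the nonnegative boundary term at $t=0$. With $y=CZ/(d\eta)\ge Z$, this gives
\begin{multline}\label{test}
\iint\eta^{Lm}\big(c_0Z^{m-2}(\partial_tZ)^2+(m-2)Z^{m-3}J\cdot\nabla Z\big)\\
\le(m-2)\iint\eta^{Lm}Z^{m-3}|J|y+\iint\Big(\frac CdY^{m-1}+EY^{m-2}\Big).
\end{multline}
If $p>2$, then $|J|y\le\frac12J\cdot\nabla Z+Cy^2$ by \eqref{mono}. If $p<2$, then $J\cdot\nabla Z\ge c|\nabla Z|^2$ and
$$|J|y\le\tfrac12J\cdot\nabla Z+C(|\nabla u|_\delta+\kappa y)^{p-2}y^2.$$
Indeed, by \eqref{mono} the first term suffices if $|\nabla Z|/y$ exceeds a large constant. Otherwise the second suffices, since $s\mapsto(|\nabla u|_\delta+\kappa s)^{p-2}s$ is increasing.

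After absorption, the first term on the right of \eqref{test} is thus replaced by
$$Cm\iint\eta^{Lm}Z^{m-1}(d\eta)^{-2}(G+Z^{-\sigma}),$$
with $G=0$ if $p>2$. We use $(d\eta)^{-2}G\le\tau G^q+\tau^{-1/(q-1)}(d\eta)^{-L}$. By \eqref{adm},
$$\int G^q\eta^{Lm}Z^{m-1}\le Cm^2\int\big(\eta^{Lm}Z^{m-3}|\nabla Z|^2+d^{-2}Y^{m-1}\big),$$
so the gradient term is absorbed if $\tau=c/m^2$. Hence the left side of \eqref{test} is bounded by the right side of \eqref{Yt}, and \eqref{Yt} follows.

\medskip\noindent{\bf Step 2: Iteration.} We also have
$$\iint|\nabla_{x,t}Y^{m/2}|^2\le(m/d)^C\iint Y^{m-2}.$$
For $p<2$ the spatial part comes from Step 1, and for $p>2$ from $|\nabla Z|\le2C_0$. With $\chi=1+1/n$, Sobolev's inequality in $\R^{n+1}$ gives $\|Y\|_{\chi m}^m\le(m/d)^C\|Y\|_m^{m-2}$. Put $m_i=\chi^im$ and $y_{i+1}=((m_i/d)^Cy_0^{-2})^{1/m_i}y_i$. Since $y_i\ge y_0$, induction gives $\|Y\|_{m_i}\le y_i$. Letting $i\to\infty$ proves \eqref{Ysup}.
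\end{proof}

We apply this to the averages $v_h(x,t)=h^{-1}\int_{t-h}^tv(x,s)\,ds$.

\begin{prop}\label{halve}
There are $\vartheta\in(0,1)$ and $h_*>0$ with the following property. Let $h\le h_*$, $d=h^\vartheta$, $1/2\le\rho\le3/4-3d$ and $k_0\le k\le1$.
\begin{itemize}
\item[(i)] If $v_h\le k$ in $Q_{\rho+3d}$, then $v_{h/2}\le k+h^\vartheta$ in $Q_\rho$.
\item[(ii)] If $p<2$ and $v_h\ge k$ in $Q_{\rho+3d}$, then $v_{h/2}\ge k-h^\vartheta$ in $Q_\rho$.
\end{itemize}
\end{prop}
\begin{proof}
\noindent{\bf Step 1: The envelope.} Let $U=u/\kappa-kt$ and $t_*=-(\rho+3d)^{p'}$. Define
$$Z(x,t)=\begin{cases}
\max_{t\le s\le0}U(x,s)-U(x,t)&\text{in case (i), }p<2,\\
U(x,t)-\min_{t_*\le s\le t}U(x,s)&\text{in case (i), }p>2,\\
\max_{t_*\le s\le t}U(x,s)-U(x,t)&\text{in case (ii).}
\end{cases}$$
Let $(x,t)\in Q_{\rho+2d}$. For small $h_*$ we have $t-h>t_*$. The hypothesis says that $U(x,s)-U(x,s-h)$ is nonpositive in case (i) and nonnegative in case (ii). In each case the extremum is therefore attained at some $s$ with $|s-t|<h$. At this time $Z(x,s)=0$. In particular $0\le Z\le2h$.

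\medskip\noindent{\bf Step 2: Using the equation.} Let $p<2$. Near a point where $Z>0$, the envelope $U+Z$ does not depend on $t$, so $\partial_tZ=k-v$. The envelope is a maximum of uniformly smooth functions, so $w_1=u+\kappa Z$ is semiconvex in $x$. The maximizing time $s$ from Step 1 is not the left endpoint of its interval, so $v(x,s)\ge k$. Wherever $w_1$ is twice differentiable in $x$, we have $\nabla w_1=\nabla u(x,s)$ and $D^2w_1\ge D^2u(x,s)$. Hence
$$\div a_\delta(\nabla w_1)\ge\kappa\phi_\e(k)$$
almost everywhere in $\{Z>0\}$. By semiconvexity, mollification and Fatou's lemma, this also holds weakly. Thus $\div J\ge\phi_\e(k)-\phi_\e(v)$.

For $p>2$, the function $w_2=u-\kappa Z$ is semiconcave. The same argument gives $\partial_tZ=v-k$ and $\div J\ge\phi_\e(v)-\phi_\e(k)$. In all cases, Lemma \ref{conv} yields \eqref{Zeq} with $c_1=\phi_\e'(k)$ and $E=0$.

\medskip\noindent{\bf Step 3: The gain.} Apply Lemma \ref{energy} between $Q_{\rho+d}$ and $Q_{\rho+2d}$. Each component of $\{Y(x,\cdot)>0\}$ has length at most $2h$, and $Y$ vanishes at its left endpoint. By Poincar\'e's inequality in $t$ and \eqref{Yt},
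$$\|Y\|_m^m\le h^2(m/d)^C\|Y\|_m^{m-1-\sigma}.$$
Write $2/(1+\sigma)=1+4\tau$, so that $\tau>0$. Choose $m$ large, then $\vartheta\le\tau$ small, and then $h_*$ small. We obtain $\|Y\|_m\le h^{1+3\tau}$, and by \eqref{Ysup},
$$\sup_{Q_{\rho+d}}Z\le Ch^{1+2\tau}\le\tfrac12h^{1+\vartheta}.$$
For $(x,t)\in Q_\rho$, this number bounds $U(x,t)-U(x,t-h/2)$ in case (i), and its negative in case (ii). Dividing by $h/2$ completes the proof.
\end{proof}

\begin{cor}\label{fill}
There are $h_0,\nu_0>0$ such that:
\begin{itemize}
\item[(i)] if $v_{h_0}\le k_0$ in $Q_{5/8}$, then $v\le(1+k_0)/2$ in $Q_{1/2}$;
\item[(ii)] if $p<2$ and $|\{v\le7/8\}\cap Q_1|\le\nu_0$, then $v\ge1/2$ in $Q_{1/2}$.
\end{itemize}
\end{cor}
\begin{proof}
Choose $h_0\le\min(h_*,1/8)$ with $\sum_{j\ge0}(2^{-j}h_0)^\vartheta\le(1-k_0)/24$. Iterating Proposition \ref{halve} proves (i). It also reduces (ii) to showing that $v_{h_0}\ge3/4$ in $Q_{5/8}$.

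For this, let $Z=h_0(7/8-v_{h_0})_+$ in $Q_{3/4}$. On $\{Z>0\}$ we have $u+\kappa Z=u(x,t-h_0)+\frac78\kappa h_0$. Hence $|\div J|\le2$ and $|\partial_tZ|\le2$ there, and \eqref{Zeq} holds with $c_1=0$ and $E=6$. Also $\iint Z\le2\nu_0$. Now \eqref{Ysup}, with $d=1/8$ and a fixed large $m$, gives $Z\le h_0/8$ in $Q_{5/8}$ if $\nu_0$ is small.
\end{proof}

\section{Lipschitz regularity in time}\label{s4}
\begin{prop}\label{lip}
Let $p\ne2$ and let $u$ be a smooth solution of \eqref{reg} in $\overline{Q_2}$, with $\kappa=1$, $\e=\delta\le\e_0$ and $\osc_{Q_2}u\le1$. Then $|\partial_tu|\le C(n,p)$ in $Q_{3/2}$.
\end{prop}
\begin{proof}
Put $M(\rho)=\sup_{Q_\rho}|v|$. Let $3/2\le\rho<R\le2$, $(x_0,t_0)\in Q_\rho$, $\mu=M(R)$ and $r=c(R-\rho)$ with $c\le1/2$. Suppose that $\mu\ge C_1r^{-p'}$, where $C_1\ge1$. By \eqref{ell},
$$|\nabla u|_\delta\le\lambda:=C_2\mu r^{\frac1{p-1}}\quad\text{in }B_r(x_0)\times(-R^{p'},0],$$
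with $C_2=C_2(n,p)$. In \eqref{scale} we then have $T=C_2^{2-p}r^{p'}$. We fix $c$ so small that $t_0-T>-R^{p'}$.

The rescaled solution has $\kappa=C_2^{1-p}$, so it is admissible. Its averages satisfy $|v_{h_0}|\le(\mu Th_0)^{-1}$, which is at most $k_0$ if $C_1$ is large. Corollary \ref{fill}(i), applied to $\pm u$, gives $|v(x_0,t_0)|\le\frac{1+k_0}2\mu$ in the original variables. Whether or not $\mu\ge C_1r^{-p'}$, we conclude that
$$M(\rho)\le\tfrac{1+k_0}2M(R)+C(R-\rho)^{-p'}.$$
The standard iteration lemma \cite[Lemma 6.1]{Giu} yields $M(3/2)\le C$.
\end{proof}

\section{The vanishing order of the gradient}\label{s5}
In Sections \ref{s5}--\ref{s7} we assume $p<2$ and \eqref{range}. By adding variables, we may take $n=2$ in the first case of \eqref{range}, $n=7$ in the third and $n\geq2$ in the last.

\begin{lem}\label{carleman}
There are $b\in(p-1,1)$ and $N\in(\frac1{p-1},2)$ with the following property. Put $\gamma=bN$ and $d\mathfrak m=|x|^{2-n-2\gamma}dx$. Let $W\in C_c^\infty(\R^n\setminus\{0\};\R^n)$ and suppose that at each point
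$$DW=\big(I-\vartheta(1-b)\nu\otimes\nu\big)S+E,\qquad \tr\big[\big(I-\vartheta(2-p)\nu\otimes\nu\big)S\big]=0,$$
for some symmetric matrix $S$, unit vector $\nu$ and $\vartheta\in[0,1]$. Then
$$\int|DW|^2d\mathfrak m\le C\int|E|^2d\mathfrak m.$$
\end{lem}
\begin{proof}
\noindent{\bf Step 1: The parameters.} For $0<e_0<b_0<1<\gamma<2$ and $k\ge1$ put
$$P_1=\frac{2b_0e_0-\frac{n-2}{n-1}e_0^2}{(b_0-e_0)^2},\qquad P_2=\frac{2b_0}{(1-b_0)^2},$$
$$\Gamma_k=\frac{k}{(k-\gamma)^2}\,\frac{n+2\gamma-2}{n+2k}\Big(\frac{k+1}{P_1}+\frac{k+n-1}{P_2}\Big).$$
These numbers decrease for $k\ge2$, so $\Gamma:=\sup_k\Gamma_k=\max(\Gamma_1,\Gamma_2)$. We claim that we can arrange
\begin{equation}\label{par}
e_0\le p-1,\qquad b_0/e_0<\gamma<2b_0,\qquad\Gamma<1.
\end{equation}
\begin{itemize}
\item For $n=2$, take $e_0=p-1$, $b_0=\sqrt{e_0}$ and $\gamma=\sqrt2$. Then $\Gamma_1=\Gamma_2=\frac{\sqrt2(1-b_0)^2}{(\sqrt2-1)^2b_0}$, and \eqref{par} follows from $b_0>1/\sqrt2$.
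\item For $n=3$, take $(e_0,b_0,\gamma)=(\frac35,\frac45,\frac75)$. Then $P_1=\frac{39}2$, $P_2=40$, $\Gamma_1<0.85$ and $\Gamma_2<0.77$.
\item For $n=7$, take $(e_0,b_0,\gamma)=(\frac23,\frac67,\frac75)$. Then $P_1=\frac{511}{24}$, $P_2=84$, $\Gamma_1<0.97$ and $\Gamma_2<0.94$.
\item For general $n$, take $e_0=\frac34$, $\gamma=\frac{1+\sqrt3}2$ and $b_0$ close to $1$. In the limit $b_0\to1$ we have $P_1\ge15$ and $P_2=\infty$. Since $(2-\gamma)^2=3(\gamma-1)^2$, the limit of $\Gamma$ is at most $\frac2{15(\gamma-1)^2}=\frac{8+4\sqrt3}{15}<1$.
\end{itemize}
Choose $b$ so that $(p-1,b)$ lies on the segment from $(e_0,b_0)$ to $(1,1)$. By \eqref{par}, $N=\gamma/b$ lies in $(\frac1{p-1},2)$.

\medskip\noindent{\bf Step 2: A pointwise inequality.} Define the quadratic forms
$$\mathcal N(M)=\tr(M^2)-(\tr M)^2,\qquad \mathcal D(M)=P_1(\tr M)^2+P_2\sum_{i<j}(M_{ij}-M_{ji})^2.$$
Let $M=DW-E$ and take $\nu$ as the first coordinate vector. The point $(\tilde e,\tilde b)=(1-\vartheta(2-p),1-\vartheta(1-b))$ lies on the same segment. We have $\sum_{j>1}S_{jj}=-\tilde eS_{11}$, and so
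\begin{align*}
\mathcal D(M)&=P_1(\tilde b-\tilde e)^2S_{11}^2+P_2(1-\tilde b)^2\sum_{j>1}S_{1j}^2,\\
\mathcal N(M)&\ge\Big(2\tilde b\tilde e-\frac{n-2}{n-1}\tilde e^2\Big)S_{11}^2+2\tilde b\sum_{j>1}S_{1j}^2.
\end{align*}
The coefficients agree at $(e_0,b_0)$. Towards $(1,1)$, those in the first line decrease and those in the second increase. Hence $\mathcal D(M)\le\mathcal N(M)$. Since $|M|^2\le\mathcal N(M)+C\mathcal D(M)$, we get $(\mathcal N-\Gamma\mathcal D)(M)\ge c|M|^2$. Therefore
$$(\mathcal N-\Gamma\mathcal D)(DW)\ge c|DW|^2-C|E|^2.$$
It remains to prove
\begin{equation}\label{spec}
\int\mathcal N(DW)\,d\mathfrak m\le\Gamma\int\mathcal D(DW)\,d\mathfrak m.
\end{equation}

\noindent{\bf Step 3: Spherical harmonics.} Let $r=|x|$ and write $W=fx/r+X$ with $X$ tangential. Let $\nabla_S$ and $\div_S$ denote the operators on the unit sphere. Since $\mathcal N(DW)=\div((W\cdot\nabla)W-W\div W)$, integration by parts gives
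$$\int\mathcal N(DW)\,d\mathfrak m=(n+2\gamma-2)\int\big(2X\cdot\nabla_Sf-|X|^2-(n-1)f^2\big)\frac{d\mathfrak m}{r^2}.$$
Keeping only the radial-tangential components of the curl,
$$r^2\mathcal D(DW)\ge P_1\big(r\partial_rf+(n-1)f+\div_SX\big)^2+P_2\big|r\partial_rX+X-\nabla_Sf\big|^2.$$
Write $X=\nabla_Sg+X_0$ with $\div_SX_0=0$. By orthogonality, discarding $X_0$ increases the first expression and decreases the integral of the lower bound in the second. So we may take $X_0=0$.

We expand $f$ and $g$ in spherical harmonics and take the Fourier transform of $r^{-\gamma}f$ and $r^{-\gamma}g$ in $\log r$. Then $r\partial_r$ becomes multiplication by a number $z$ with $\operatorname{Re}z=\gamma$. By Plancherel's theorem we may consider one mode at a time. In degree zero the contribution to $\int\mathcal N\,d\mathfrak m$ is nonpositive. In degree $l=k+1\ge1$ the eigenvalue is $ll'$, where $l'=l+n-2$. Write the coefficients as $f=l\xi-l'\zeta$ and $g=\xi+\zeta$. Then
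$$2ll'\operatorname{Re}(f\bar g)-ll'|g|^2-(n-1)|f|^2=(l+l')\big(lk|\xi|^2-l'(l'+1)|\zeta|^2\big).$$
The lower bound for $\mathcal D$ becomes $D=P_1|d_1|^2+P_2ll'|d_2|^2$, where $d_1=(z+n-1)f-ll'g$ and $d_2=(z+1)g-f$. Since $d_1+l'd_2=(l+l')(z-k)\xi$, the Cauchy--Schwarz inequality gives
$$(l+l')^2(\gamma-k)^2|\xi|^2\le\Big(\frac1{P_1}+\frac{l'}{lP_2}\Big)D.$$
As $l+l'=n+2k$, the mode contributes at most $\Gamma_kD$ to the left side of \eqref{spec}, with $\Gamma_0=0$. This proves \eqref{spec}.
\end{proof}

For a smooth function $w$ with $|\div a_\delta(\nabla w)|\le\kappa$, we put
$$\Lambda_x(r)=\sup_{B_r(x)}|\nabla w|+\delta+(\kappa r)^{\frac1{p-1}}.$$

\begin{prop}\label{three}
If $w$ is such a function in $B_R(x)$ and $0<r\le s\le R$, then
$$s^{-N}\Lambda_x(s)\le C\big(r^{-N}\Lambda_x(r)+R^{-N}\Lambda_x(R)\big).$$
\end{prop}
\begin{proof}
Denote the bracket by $H$. We may assume that the center is the origin and that $s\le R/4$. Let $\chi$ be a cutoff supported in $\{r/2<|x|<R\}$, equal to one on $\{r\le|x|\le R/2\}$, with $|\nabla\chi|\le C/|x|$. Put $V=|\nabla w|_\delta^{b-1}\nabla w$ and $W=\chi V$. With $\nu$ the direction of $\nabla w$ and $\vartheta=|\nabla w|^2/|\nabla w|_\delta^2$,
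\begin{gather*}
DV=|\nabla w|_\delta^{b-1}\big(I-\vartheta(1-b)\nu\otimes\nu\big)D^2w,\\
\big|\tr\big[(I-\vartheta(2-p)\nu\otimes\nu)D^2w\big]\big|\le\kappa|\nabla w|_\delta^{2-p}.
\end{gather*}
Subtracting a multiple of the identity from $D^2w$, we can apply Lemma \ref{carleman} with
\begin{align*}
|E|&\le|V||\nabla\chi|+C\kappa\chi|\nabla w|_\delta^{b-(p-1)}\\
&\le|V||\nabla\chi|+\tau\frac{|W|}{|x|}+C_\tau\frac\chi{|x|}\Big(\delta+(\kappa|x|)^{\frac1{p-1}}\Big)^b.
\end{align*}
Here $\tau>0$ is arbitrary, and we used Young's inequality and $|\nabla w|_\delta^b\le C(|V|+\delta^b)$. For small $\tau$, the middle term is absorbed by Hardy's inequality $\gamma^2\int|x|^{-2}|W|^2d\mathfrak m\le\int|DW|^2d\mathfrak m$. Since $N>1/(p-1)$, the other two terms contribute at most $CH^{2b}$. Thus
$$\int_{r\le|x|\le R/2}|x|^{-n-2bN}|V|^2dx\le CH^{2b}.$$
In $B_r$ we have $|V|\le(s^NH)^b$. Hence the mean of $|V|^2$ over $B_{2s}$ is at most $C(s^NH)^{2b}$. Also $\delta+(\kappa s)^{1/(p-1)}\le s^NH$ and $2b>1$. So the mean of $|\nabla w|$ over $B_{2s}$ is at most $Cs^NH$, and \eqref{ell} finishes the proof.
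\end{proof}

\section{Weighted inequalities}\label{s6}
Put $\iota=p-1-1/N>0$. A smooth solution of \eqref{reg} in $B_3\times(-1,0]$ is called \emph{doubling} if $|v|\le1$, $\e\le\e_0$, $\delta^\iota\le\kappa$, and every slice $w=u(\cdot,t)$ satisfies
\begin{equation}\label{doub}
\Lambda_0(1)\le1,\qquad\Lambda_x(r)\ge r^N/C_0,\qquad\Lambda_x(2r)\le C_0\Lambda_x(r)
\end{equation}
for $x\in B_1$ and $0<r\le1$. In particular $\kappa\le1$, and $|\nabla u|_\delta\le1$ in $Q_1$.

\begin{prop}\label{weight}
A doubling solution is admissible, with constants depending only on $n$, $p$ and $C_0$. Moreover, there is $q>1$ such that $\mathsf a=|\nabla u|_\delta^{p-2}$ satisfies
\begin{equation}\label{W2}
\int\mathsf a^q\zeta^2dx\le C\int\big(|\nabla\zeta|^2+|\nabla v|\zeta^2\big)dx
\end{equation}
at each time, for every Lipschitz $\zeta$ with compact support in $B_1$ that vanishes where $|v|<1/4$.
\end{prop}
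\begin{proof}
Since $1<N<2$, we can fix $\theta>2-p$ such that $s:=p+\theta-2/N\in(0,1)$. Put $q=\theta/(2-p)$. Define $\ell$ by $\kappa=c_2\ell^\iota$, where $c_2\in(0,1)$ will be small. Then $\ell\ge\delta$. Fix a slice $w$. Until Step 4, $\zeta$ is any Lipschitz function with compact support in $B_1$.

\medskip\noindent{\bf Step 1: Sublevel sets.} We claim that for $\ell\le\tau\le1$
\begin{equation}\label{level}
\int_{\{|\nabla w|\le\tau\}}\zeta^2\le C\tau^{\frac2N}\int|\nabla\zeta|^2+C\tau^{\frac2N-2}\int_{\{2\tau<|\nabla w|<3\tau\}}|D^2w|^2\zeta^2,
\end{equation}
with $C$ independent of $c_2$. Let $r_*=(6C_0\tau)^{1/N}$. If $r_*>1/2$, this follows from Poincar\'e's inequality. Otherwise take $x\in B_1$ with $|\nabla w(x)|\le\tau$. For small $c_2$ we have $\delta+(\kappa r_*)^{1/(p-1)}\le2\tau$, while $\Lambda_x(r_*)\ge6\tau$. So there is $r\le r_*$ with $\sup_{B_r(x)}|\nabla w|=4\tau$.

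By \eqref{doub} and \eqref{ell}, $[\nabla w]_{C^\beta(B_{2r}(x))}\le C\tau r^{-\beta}$. Hence $\psi=\min\{1,(|\nabla w|/\tau-2)_+\}$ equals $0$ on a fixed fraction of $B_{2r}(x)$, and equals $1$ on another. Poincar\'e's inequality for $\psi\zeta$ and for $(1-\psi)\zeta$ gives
$$\int_{B_{2r}(x)}\zeta^2\le Cr_*^2\int_{B_{2r}(x)}\big(|\nabla\zeta|^2+\zeta^2|\nabla\psi|^2\big).$$
Besicovitch's covering theorem now yields \eqref{level}.

For $\varrho\in\{\delta,\ell\}$ let
$$I_\varrho=\int|\nabla w|_\delta^{p-2}|\nabla w|_\varrho^{-s}|D^2w|^2\zeta^2.$$
Multiply \eqref{level} by $\tau^{-\theta}$ and sum over $\tau=2^i\ell\le1$, $i\geq0$. Since $\theta<2/N$ and $2/N-2-\theta=p-2-s$, we obtain
\begin{equation}\label{sum}
\int|\nabla w|_\ell^{-\theta}\zeta^2\le C\int|\nabla\zeta|^2+CI_\ell.
\end{equation}
The set where $|\nabla w|_\ell\ge1/2$ is handled here by Poincar\'e's inequality.

\medskip\noindent{\bf Step 2: Second derivatives.} Let $f=\kappa\phi_\e(v)$ and $X=|\nabla w|_\varrho^{-s}\nabla w$. We test $\div(A\nabla\partial_iw)=\partial_if$ with $X_i\zeta^2$ and sum over $i$. The derivative of $\xi\mapsto|\xi|_\varrho^{-s}\xi$ is symmetric and at least $(1-s)|\xi|_\varrho^{-s}I$. Young's inequality and $|\nabla w|^{p-s}\le1$ therefore give
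\begin{equation}\label{boch}
I_\varrho\le C\int|\nabla\zeta|^2+C\Big|\int\zeta^2X\cdot\nabla f\Big|.
\end{equation}

\noindent{\bf Step 3: Admissibility.} For $\varrho=\ell$ we integrate the last term by parts. Using $|f|\le\kappa$ and Young's inequality, we get
$$I_\ell\le C\int|\nabla\zeta|^2+C\kappa^2\int|\nabla w|_\ell^{2-p-s}\zeta^2.$$
Since $2-p-s=-\theta-2\iota$, the last term is at most $Cc_2^2\int|\nabla w|_\ell^{-\theta}\zeta^2$. We fix $c_2$ so small that it is absorbed in \eqref{sum}. Then
\begin{equation}\label{W1}
\int|\nabla w|_\ell^{-\theta}\zeta^2\le C\int|\nabla\zeta|^2.
\end{equation}
This is the second inequality in \eqref{adm}, with $G=|\nabla u|_\ell^{p-2}$. The first is clear if $\kappa y\ge\ell$. If $\kappa y<\ell$, then $\kappa\ge c_2(\kappa y)^\iota$, so $c_2y\le(\kappa y)^{1-\iota}$. Hence
$$(\kappa y)^{p-2}\le Cy^{-\sigma},\qquad\sigma=\frac{2-p}{2-p+1/N}<1.$$

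\noindent{\bf Step 4: Very small gradients.} Suppose now that $\zeta$ vanishes where $|v|<1/4$. Where $\zeta\ne0$ we have $|\nabla f|\le C|\nabla v|$ and $c\kappa\le|f|\le C|\nabla w|_\delta^{p-2}|D^2w|$. Therefore
$$I_\delta\ge c\kappa^2\int|\nabla w|_\delta^{-\theta-2\iota}\zeta^2\ge c\int_{\{|\nabla w|_\delta\le\ell\}}\mathsf a^q\zeta^2.$$
We estimate $I_\delta$ by \eqref{boch}, and the integral over $\{|\nabla w|_\delta>\ell\}$ by \eqref{W1}. This proves \eqref{W2}.
\end{proof}

\section{Decay of the oscillation}\label{s7}
In this section $u$ is a doubling solution.

\begin{lem}\label{growth}
Let $\rho\in\{1/2,1\}$, $\nu>0$ and $z=\alpha_1\phi_\e(v)+\alpha_2$, with constants $\alpha_i$ and $|\alpha_1|\ge1$. Suppose that in $Q_\rho$
$$z\le1,\qquad|v|\ge\tfrac14\ \text{ on }\{z>-1\},\qquad|\{z\le0\}|\ge\nu.$$
Then $z\le1-\tau$ in $Q_{\rho_1}$, where $\tau,\rho_1\in(0,1/2)$ depend only on $n$, $p$, $C_0$ and $\nu$.
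\end{lem}
\begin{proof}
\noindent{\bf Step 1: A maximum estimate.} By \eqref{lin}, $\partial_tz=\div(\tilde A\nabla z)$ with $\tilde A=A/\phi_\e'(v)$. On $\{z>-1\}$ the eigenvalues of $\tilde A$ are comparable to $\mathsf a\ge1$. Let $w=\Psi(z)$, where $\Psi$ is convex and Lipschitz on $(-\infty,1]$ and vanishes on $(-\infty,-1]$. Then $w$ is a subsolution. Since $\Psi\le2\Psi'$, we also have $w|\nabla v|\le C|\nabla w|$.

For a cutoff $\chi=\eta^{q'}$, the energy inequality and \eqref{W2} give
\begin{gather*}
\frac d{dt}\int\chi^2w^2+c\int\chi^2|\nabla w|^2\le C\int\big(\mathsf a|\nabla\chi|^2+|\partial_t\chi|\big)w^2,\\
\int\mathsf a^q\chi^2w^2\le C\int\chi^2|\nabla w|^2+C\int\big(\chi^2+|\nabla\chi|^2\big)w^2.
\end{gather*}
By Young's inequality, $\mathsf a|\nabla\chi|^2$ is at most a small multiple of $\mathsf a^q\chi^2$ plus $C|\nabla\eta|^{2q'}$. Hence, for $0<r<r+d\le\rho$,
\begin{equation}\label{cacc}
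\sup_{-r^{p'}<t\le0}\int_{B_r}w^2+\iint_{Q_r}\big(|\nabla w|^2+\mathsf aw^2\big)\le Cd^{-C}\iint_{Q_{r+d}}w^2.
\end{equation}
This applies with the same constant to all powers $w^m$, $m\ge1$. The parabolic Sobolev inequality and Moser's iteration give
\begin{equation}\label{moser}
\sup_{Q_{r/2}}w\le C(r)\|w\|_{L^2(Q_r)},\qquad r\le\rho.
\end{equation}

\noindent{\bf Step 2: The logarithm.} Fix $d=d(\nu)<1/16$ so that $\{z\le0\}$ has measure at least $\nu/2$ in $Q_{\rho-2d}\cap\{t<-d\}$. By \eqref{cacc} for $(z+1)_+$, the integral of $\mathsf a$ over $Q_{\rho-d}\cap\{z>0\}$ is at most $C$. Now let
$$w=\log\frac{1+\tau}{1+\tau-z_+},\qquad0\le w\le H:=\log\frac{1+\tau}\tau,$$
with $\tau<1/2$. Then $\partial_tw+\tilde A\nabla w\cdot\nabla w\le\div(\tilde A\nabla w)$. For a fixed cutoff $\eta(x)$ supported in $B_{\rho-d}$, and $-(\rho-d)^{p'}\le t_1<t_2\le0$, it follows that
\begin{equation}\label{log}
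\int\eta^2w(\cdot,t_2)+c\int_{t_1}^{t_2}\!\!\int\eta^2|\nabla w|^2\le\int\eta^2w(\cdot,t_1)+C.
\end{equation}
In particular $\iint_{Q_{\rho-2d}}|\nabla w|^2\le CH$. So there is a time $t_1<-d$ at which $w$ vanishes on a fixed fraction of $B_{\rho-2d}$ and $\int_{B_{\rho-2d}}|\nabla w|^2\le CH$. By Poincar\'e's inequality, $\int_{B_{\rho-2d}}w(\cdot,t_1)\le C\sqrt H$.

We use \eqref{log} again, now with $\eta$ supported in $B_{\rho-2d}$. It gives $\int_{B_{1/4}}w(\cdot,t)\le C\sqrt H$ for $t>-d$. By \eqref{moser}, $w\le CH^{3/4}$ in $Q_{d/2}$. For small $\tau$ this is at most $H-\log2$, which means that $z\le1-\tau$.
\end{proof}

\begin{prop}\label{decay}
There are $\xi\in(1/2,1)$ and $\rho_1\in(0,1/2)$, depending only on $n$, $p$ and $C_0$, such that
$$\sup_{Q_{\rho_1}}|v|\le\xi\qquad\text{or}\qquad\osc_{Q_{\rho_1}}v\le\xi\osc_{Q_1}v.$$
\end{prop}
\begin{proof}
Suppose first that $\{v\le7/8\}$ and $\{-v\le7/8\}$ both have measure at least $\nu_0$ in $Q_1$. Let
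$$z=\frac{\phi_\e(\pm v)-\phi_\e(7/8)}{\phi_\e(1)-\phi_\e(7/8)}.$$
Since $\phi_\e$ is concave on $[0,1]$, $z>-1$ implies $\pm v>3/4$. Lemma \ref{growth} with $\rho=1$ gives the first alternative.

Otherwise, by Proposition \ref{weight} and Corollary \ref{fill}(ii), one of $\pm v$ is at least $1/2$ throughout $Q_{1/2}$. Let $m_-$ and $m_+$ be the infimum and supremum of $\phi_\e(v)$ there. We may assume $m_-<m_+$. One of the functions
$$z=\pm\frac{2\phi_\e(v)-m_+-m_-}{m_+-m_-}$$
is nonpositive on at least half of $Q_{1/2}$, so Lemma \ref{growth} applies to it. Since $c\le\phi_\e'\le C$ on $[1/2,1]$, we obtain the second alternative.
\end{proof}

\section{Proof of the regularity theorems}\label{s8}
By scaling we may assume that $(x_0,t_0)=(0,0)$, $R=1$ and $\osc_{Q_2}u=1/2$. Let $u_j$ be given by Proposition \ref{approx} in a neighborhood of $\overline{Q_2}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
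The case $p=2$ is classical. For $p\ne2$ and large $j$, Proposition \ref{lip} gives $|\partial_tu_j|\le C$ in $Q_{3/2}$. By \eqref{ell}, $\nabla u_j(\cdot,t)$ is bounded in $C^\beta(B_{5/4})$ at the corresponding times. Interpolation with $|u_j(\cdot,t)-u_j(\cdot,s)|\le C|t-s|$ gives
$$|\nabla u_j(x,t)-\nabla u_j(x,s)|\le C|t-s|^{\beta/(1+\beta)}.$$
All these estimates pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix a point of $Q_1$ and rescale $u_j$ around it by fixed factors. We obtain a solution of \eqref{reg}, again called $u$, with $\kappa=1$ and $|v|,|\nabla u|\le1$ in $B_1\times(-2,0]$. Fix $J\in\mathbb N$. We may assume that $\e$ and $\delta$ are as small as we wish, depending on $J$.

\medskip\noindent{\bf Step 1: The cylinders.} Fix $N_1\in(\frac1{p-1},N)$, and let $K\geq16$ be a large constant chosen in Step 2. Put
$$\lambda(r,\mu)=\sup_{B_r}|\nabla u(\cdot,0)|+\mu r^{\frac1{p-1}}.$$
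Starting from $r_0=\mu_0=1$, we construct $r_i$ and $\mu_i$ for $i\le J$. With $\lambda_i=\lambda(r_i,\mu_i)$, the cylinders
$$\mathcal C_i=B_{r_i}\times(-T_i,0],\qquad T_i=r_i^2(\lambda_i/\mu_i)^{2-p},$$
will be nested, and $|v|\le\mu_i$ in $\mathcal C_i$. Note that $T_0\le2$ and $\mathcal C_i\supset Q_{r_i}$.

Let $\lambda'=\lambda(r_i/K,\mu_i)$. We call $i$ \emph{good} if $\lambda_i\le K^{N_1}\lambda'$, and \emph{bad} otherwise. For bad $i$ we put $r_{i+1}=r_i/K$ and $\mu_{i+1}=\mu_i$.

\medskip\noindent{\bf Step 2: Good indices give doubling solutions.} Let $i$ be good. Apply \eqref{scale} with $r=2r_i/K$, $\mu=\mu_i$ and $\lambda=M\lambda'$, where $M\ge2$. If $K^2\ge4M$, then $T\le T_i$. The rescaled solution then has $|v|\le1$ in $B_{K/2}\times(-1,0]$.

In this step all quantities refer to the rescaled solution, and $\Lambda^t$ belongs to the slice at time $t$. Its parameter $\kappa$ and the scaling factors are bounded from below in terms of $J$. So we may assume that $\e\le\e_0$, $\delta^\iota\le\kappa$ and $\delta\le1/M$. Then
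$$\frac1M\le\Lambda_0^0(\tfrac12)\le\frac2M,\qquad\Lambda_0^0(K/2)\le\frac{2K^{N_1}}M,\qquad\kappa\le CM^{1-p}.$$
Proposition \ref{three} gives $\Lambda_0^0(2)\le C/M$. Any two slices differ by at most $\kappa$, so by \eqref{ell}
\begin{equation}\label{slices}
\Lambda_0^t(s)\le C\big(\Lambda_0^{t'}(2s)+\kappa\big),\qquad\tfrac12\le s\le K/4,\quad t,t'\in(-1,0].
\end{equation}
These constants do not depend on $M$ or $K$. We may thus fix $M=M(n,p)$ so that $\Lambda_0^t(1)\le1$ for all $t$.

Since $\kappa\le\Lambda_0^t(1)^{p-1}$, \eqref{slices} also gives
$$\frac1M\le C\Lambda_0^t(1)^{p-1},\qquad\Lambda_0^t(K/4)\le CK^{N_1}.$$
Hence $\Lambda_x^t(2)\ge c$ and $\Lambda_x^t(K/8)\le CK^{N_1}$ for $x\in B_1$. By Proposition \ref{three},
$$s^{-N}\Lambda_x^t(s)\le C\big(\rho^{-N}\Lambda_x^t(\rho)+K^{N_1-N}\big),\qquad0<\rho\le s\le2.$$
Taking $s=2$ and fixing $K=K(n,p)$ large, we find $\Lambda_x^t(\rho)\ge c\rho^N$. Taking $s=2\rho$, we then find $\Lambda_x^t(2\rho)\le C\Lambda_x^t(\rho)$. So the rescaled solution is doubling, with $C_0=C_0(n,p)$.

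\medskip\noindent{\bf Step 3: The improvement.} For good $i$ we apply Proposition \ref{decay} and return to the original variables. Put $r_{i+1}=\rho_1^2r_i/K$. Put $\mu_{i+1}=\xi\mu_i$ in the first alternative, and $\mu_{i+1}=\mu_i$ otherwise. Since $p'<3$,
$$T_{i+1}\le\rho_1^4(r_i/K)^2(2\lambda'/\mu_i)^{2-p}\le\rho_1^{p'}T.$$
Thus $\mathcal C_{i+1}$ lies in the cylinder corresponding to $Q_{\rho_1}$. In particular $|v|\le\mu_{i+1}$ in $\mathcal C_{i+1}$. With $\omega_i=\osc_{\mathcal C_i}v$, both alternatives give
$$\mu_{i+1}\omega_{i+1}\le\xi\mu_i\omega_i.$$

\noindent{\bf Step 4: Counting.} Suppose that $g$ of the indices $i<J$ are good. The sequence $\lambda_i$ is nonincreasing, and it drops by a factor $K^{-N_1}$ at each bad index. Hence
$$2^{-g}\big(\rho_1^{2g}K^{-J}\big)^{\frac1{p-1}}\le\mu_Jr_J^{\frac1{p-1}}\le\lambda_J\le2K^{-N_1(J-g)}.$$
As $N_1>1/(p-1)$, this implies $g\ge cJ-C$. Therefore
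$$\omega_J^2\le2\mu_J\omega_J\le4\xi^g\le C\xi^{cJ}.$$
Moreover $\mathcal C_J\supset Q_\rho$ with $\rho=(\rho_1^2/K)^J$.

We now let $j\to\infty$ with $J$ fixed. The derivatives $\partial_tu_j$ converge weak-$*$ to the time derivative of the viscosity solution. Since $J$ is arbitrary, its essential oscillation over $Q_\rho(x,t)$ is at most $C\rho^\alpha$, for all $(x,t)\in Q_1$ and $\rho\le c$. It therefore has a H\"older continuous representative, which is the classical derivative. The stated estimate follows after decreasing $\alpha$.
\end{proof}

\section{The large time behavior}\label{s9}
Let $\lambda_p$ be the first Dirichlet eigenvalue of $-\Delta_p$ in a bounded domain $\Omega$, and put $\mu=\lambda_p^{1/(p-1)}$. The convergence of $e^{\mu t}u(\cdot,t)$ is studied in \cite{HL16}, and \cite[Theorem 2]{HL} gives conditions under which it is uniform. Our estimates allow such limits to be differentiated.

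\begin{cor}
Let $1<p<\infty$ and let $u$ be a viscosity solution of \eqref{eq} in $\Omega\times(0,\infty)$. Suppose that $e^{\mu t}u(\cdot,t)\to w$ locally uniformly as $t\to\infty$. Then $e^{\mu t}\nabla u(\cdot,t)\to\nabla w$ locally uniformly. If $p<2$ and \eqref{range} holds, then also $e^{\mu t}\partial_tu(\cdot,t)\to-\mu w$ locally uniformly.
\end{cor}
\begin{proof}
As $\tau\to\infty$, the solutions $e^{\mu\tau}u(x,t+\tau)$ converge locally uniformly in $\Omega\times\R$ to $e^{-\mu t}w(x)$. By Theorems \ref{thm1} and \ref{thm2}, the derivatives in question are locally bounded and equicontinuous. Hence they converge too, and it remains to put $t=0$.
\end{proof}

\end{document}
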